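\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Prob}{\mathbf{P}}
\numberwithin{equation}{section}
\newtheorem*{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exap}[thm]{Example}

\title{Asymptotic Multiplicities of Weights in Syzygies of Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
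\begin{document}
\maketitle

\section{Introduction}

This paper studies how many times each torus weight occurs in the syzygies of a toric variety. We show that the multiplicity of an individual weight, suitably normalized, converges as the embedding becomes more positive. For projective spaces and for all toric surfaces we find the limit in closed form. In these cases it is carried by a single strand, which depends on the weight. This concentration fails for some smooth toric variety in every dimension $n\ge3$.

Let $X$ be a normal projective toric variety of dimension $n\ge 1$ over $\C$, and let $A$ be an ample toric line bundle with polytope $\Delta$. Put $L_d=A^{\otimes d}$ and $r_d=h^0(L_d)-1$. The space of $p$-th syzygies of degree $p+q$ is
\[K_{p,q}(X;L_d)=\operatorname{Tor}_p^{\Sym H^0(L_d)}\Big(\bigoplus_k H^0(kL_d),\C\Big)_{p+q}.\]
We place $\Delta$ in $\R^n\times\{1\}$ and write $|w|$ for the last coordinate of $w\in\R^{n+1}$. A weight $u\in\Z^n$ of $K_{p,q}(X;L_d)$ is recorded as
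\[w=(u/d,\ p+q)\in M_d:=\tfrac1d\Z^n\times\Z,\]
and its multiplicity is denoted by $\beta_q(w)$. The normalized weight is $w/|w|\in\Delta$.

Ein and Lazarsfeld \cite{EL} proved that $K_{p,q}(X;L_d)\neq0$ for $1\le q\le n$ and almost all $p$. For smooth toric $X$, Zhou \cite{Zh} found where the weights lie. The normalized weights are dense in $\Delta$, and those with $ar_d\le p\le br_d$ asymptotically fill the convex body
\[\Delta(a)=\text{closure of }\{\text{centers of mass of regions in $\Delta$ of volume }a\vol\Delta\}.\]
This shape is the same for all $q$. Less is known about multiplicities. Fulger and Zhou \cite{FZ} count Schur functors in Veronese syzygies, mainly for fixed $p$. Haase and Zhang \cite{HZ} compute multiplicities for $\PP^n$ on an extreme layer of weights. Ein, Erman and Lazarsfeld \cite{EEL} raised the problem of the asymptotic dimension of $K_{p,q}$, and Bruce, Erman, Goldstein and Yang \cite{BEGY} computed the multiplicities for $\PP^2$ in low degree. We know of no earlier asymptotic formula for the multiplicities inside $\Delta(a)$ when $n\ge2$.

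To state ours, let $\rho(t)=e^t/(1+e^t)$. For $0<a<1$ and $x$ in the interior of $\Delta(a)$, there is a unique affine function $\ell=\ell_{a,x}$ such that the density $\rho(\ell)$ on $\Delta$ has mass $a\vol\Delta$ and center of mass $x$ (see Section \ref{sec:mult}). Put
\[\chi(\Delta,\ell)=\int_\Delta\rho^{(n)}(\ell(s))\,ds .\]
Let $\Lambda(w)$ be the multiplicity of $w$ in $\bigwedge H^0(L_d)$. Its asymptotic value is explicit and is given in Lemma \ref{llt}.

\begin{thm1}[\ref{main}]
There are continuous functions $f_q(\Delta,\ell)\ge0$, zero for $q>n$ and satisfying $\sum_q(-1)^{q-1}f_q=\chi$, with the following property. Let $w_d\in M_d$ be any sequence such that $|w_d|/r_d\to a\in(0,1)$ and $w_d/|w_d|\to x\in\operatorname{int}\Delta(a)$. Then for all $q\ge1$,
\[\beta_q(w_d)=\big(f_q(\Delta,\ell_{a,x})+o(1)\big)\,d^n\Lambda(w_d).\]
\end{thm1}

The simplest possible answer would be that one $f_q$ equals $|\chi|$ and the others vanish. The function $\rho^{(n)}$ has $n-1$ real zeros, which cut $\R$ into open intervals $\Omega_1<\dots<\Omega_n$.

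\begin{thm1}[\ref{formula}]
One has $f_q(\Delta,\ell)=|\chi(\Delta,\ell)|$, and $f_{q'}(\Delta,\ell)=0$ for $q'\ne q$, in each of the following cases.
\begin{enumerate}
\item $\Delta$ is a simplex, and $q-1$ is the number of $t<0$ with $\chi(\Delta,\ell+t)=0$.
\item $n=2$, and $q=1$ or $q=2$ according as $\chi\ge0$ or $\chi<0$.
\item $\Delta$ is any polytope, and $\ell(\Delta)\subset\overline{\Omega}_q$.
\end{enumerate}
\end{thm1}

For example, if $X=\PP^n$ and $\ell$ takes distinct values $\ell_0,\dots,\ell_n$ at the vertices, then
\[\chi=\sum_i\frac{\rho(\ell_i)}{\prod_{j\ne i}(\ell_i-\ell_j)}.\]
The walls $\chi=0$ divide $\Delta(a)$ into chambers. For every $a$, each of the $n$ strands dominates in some chamber (Proposition \ref{chambers}). So the multiplicities distinguish the strands, although the limit shape does not. The closed formula does not extend to all toric varieties.

\begin{thm1}[\ref{failure}]
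Let $n\ge3$ and $X=\mathrm{Bl}_{\mathrm{pt}}\PP^3\times(\PP^1)^{n-3}$. For a suitable $A$, two of the $f_q(\Delta,\ell_{a,x})$ are positive on a nonempty open set of pairs $(a,x)$.
\end{thm1}

Two things are left open. Outside the three cases above, we have only a variational formula for $f_q$ (Definition \ref{deff}) and the bounds of Proposition \ref{euler}. Where $f_q=0$, we do not determine the true order of $\beta_q$.

Here is the plan of the proof. In Section 2 we count a syzygy of weight $w$ with mass $e^{\ell(w)}$. The normalized total mass has a limit $f_q$, which is defined for every convex body and is subadditive under cutting.

Section 3 treats the simplex by induction on $n$, in two steps. First, the formula in a given dimension, for all twists, forces every submodule of the Koszul cohomology to grow at least as fast as the whole module. We prove this by pairing with a pure complex, in the spirit of Eisenbud and Schreyer \cite{ES}. Second, this growth property forces the Koszul differential in the next dimension to have asymptotically maximal rank.

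In Section 4 we reduce polygons to trapezoids by the localization method of Lov\'asz and Simonovits \cite{LS}, in the extremal form of \cite{FG}. Section 5 passes from total masses to individual weights. Section 6 describes the chambers and gives the counterexample.

\section{Limiting Betti numbers of a convex body}

In this section we define $f_q$ and prove its formal properties. Here $\Delta\subset\R^n\times\{1\}$ is any compact convex set with nonempty interior. An affine function $\ell$ on $\Delta$ is identified with a linear form on $\R^{n+1}$, so that $(\ell+t)(m)=\ell(m)+t|m|$. For a vector space $E$ graded by weights, put
\[\dim_\ell E=\sum_we^{\ell(w)}\dim E_w.\]

Let $\Gamma$ be the monoid $\bigcup_{k=0}^\infty k\Delta$. For a finite set $T\subset\Delta$ form the Koszul complex
\[\K(T)=\C[\Gamma]\otimes\textstyle\bigwedge\C^T,\qquad\partial=\sum_{s\in T}x^s\otimes\iota_s,\]
where $\iota_s$ is contraction. For $J\subset T$, let $\Sigma J$ be the sum of its elements. The basis vector $x^m\otimes e_J$ has weight $m+\Sigma J$ and cohomological degree $|m|$. Put $Z_T=\prod_{s\in T}(1+e^{\ell(s)})$.

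\begin{defn}\label{deff}
Let $\partial^q_w$ be the differential leaving degree $q$ in weight $w$. Set
\[\rk_q(T)=\frac1{Z_T}\int_{\R^n\times\Z}e^{\ell(w)}\operatorname{rank}\partial^q_w\,dw\ \le\ \nu_q:=\int_{q\Delta}e^{\ell},\]
\[\rk_q=\sup_T\rk_q(T),\qquad f_q(\Delta,\ell)=\nu_q-\rk_q-\rk_{q-1}\quad(q\ge1).\]
\end{defn}

Note that $\rk_0=0$. Let $T_d=\Delta\cap M_d$ and $Z_d=Z_{T_d}$, and let $\K_d$ be the part of $\K(T_d)$ with weights in $M_d$. When $\Delta$ is the polytope of $A$, this is the Koszul complex that computes the syzygies, so $\beta_q(w)=\dim H^q(\K_d)_w$.

\begin{lem}\label{limit}
As $d\to\infty$,
\[\frac{\dim_\ell\partial\K_d^q}{d^nZ_d}\to\rk_q,\qquad\frac{\dim_\ell H^q(\K_d)}{d^nZ_d}\to f_q.\]
\end{lem}

\begin{proof}
Adding a point $s$ to $T$ gives a block triangular differential with diagonal blocks $\partial_w$ and $\pm\partial_{w-s}$. So $\rk_q(T)$ increases with $T$. The matrix $\partial_w^q$ depends only on which of the points $w-\Sigma J$ lie in $\Gamma$. By dominated convergence, $\rk_q(T)$ is therefore continuous in the points of $T$. It follows that $\rk_q(T_d)\to\rk_q$.

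Now $\rk_q(T_d)$ is the average, over $\delta\in[0,1/d)^n\times\{0\}$, of the first quotient in the lemma with $M_d$ replaced by $\delta+M_d$. Translation by $\delta$ identifies the two differentials, except for the rows and columns belonging to $O(d^{n-1})$ monomials $x^m$ near the boundary. These have total mass $O(d^{n-1}Z_d)$. This proves the first limit, and the second follows.
\end{proof}

Call a family of subsets of $T_d$ \emph{decreasing} if it is closed under taking subsets.

\begin{lem}\label{initial}
There are decreasing families $I'_m\subset I_m$, indexed by $m\in\Gamma\cap M_d$, such that the cycles in $(\K_d^q)_w$ have dimension
\[\#\{(m,J):|m|=q,\ J\in I_m,\ m+\Sigma J=w\},\]
and likewise for the boundaries with $I'_m$. Given $v\in T_d$, we can arrange that no member of any $I_m$ contains $v$.
\end{lem}

\begin{proof}
Label the points of $T_d$ by distinct powers of $2$, with the largest at $v$. Define the leading term of a weight vector as the term $x^m\otimes e_J$ for which $J$ has the least sum of labels. Put $J$ in $I_m$ (respectively $I'_m$) if $x^m\otimes e_J$ is the leading term of a cycle (respectively a boundary). For $s\in J$, the contraction $\iota_s$ preserves cycles and boundaries, and turns this leading term into $\pm x^m\otimes e_{J\setminus s}$. So the families are decreasing. If the leading term involves $v$, the vector is $e_v\wedge\zeta$ with $\zeta\ne0$ free of $e_v$. Its differential $x^v\zeta-e_v\wedge\partial\zeta$ is nonzero.
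\end{proof}

Let $\Prob_\ell$ be the law of the random subset $J\subset T_d$ that contains each $s$ independently with probability $\rho(\ell(s))$. Thus $\Prob_\ell(J)=e^{\ell(\Sigma J)}/Z_d$. For a decreasing family $I$, the number $\Prob_\ell(I)$ decreases when $\ell$ increases on $\Delta$. The two lemmas give
\begin{equation}\label{families}
\nu_q-\rk_q=\lim d^{-n}\sum_{|m|=q}e^{\ell(m)}\Prob_\ell(I_m),\qquad
\rk_{q-1}=\lim d^{-n}\sum_{|m|=q}e^{\ell(m)}\Prob_\ell(I'_m).
\end{equation}

\begin{prop}\label{formal}\leavevmode
\begin{enumerate}
\item For an affine automorphism $\alpha$, one has $f_q(\alpha\Delta,\ell)=|\det\alpha|f_q(\Delta,\ell\circ\alpha)$.
\item $\rk_q$ and $f_q$ are continuous in $(\Delta,\ell)$.
\item If $\Delta_1,\dots,\Delta_k$ are the domains of linearity of a convex piecewise linear function on $\Delta$, then $\rk_q(\Delta)\ge\sum\rk_q(\Delta_i)$. Hence $f_q(\Delta)\le\sum f_q(\Delta_i)$.
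\item For a lattice point $v\in\Delta$, the ratio $f_1(\Delta,\ell+t)/\rho(\ell(v)+t)$ is nonincreasing in $t$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This is clear from the definition, and it also holds for $\rk_q$.

(2) The first formula in \eqref{families} shows that $\rk_q$ increases with $\ell|_\Delta$. The second shows that $\rk_q(\ell+\delta)\le e^{(q+1)\delta}\rk_q(\ell)$ for $\delta\ge0$. This gives continuity in $\ell$. By definition $\rk_q$ increases with $\Delta$. A body close to $\Delta$ lies between two homothetic copies of $\Delta$ with ratios close to $1$, so (1) gives joint continuity.

(3) Extend the convex function homogeneously to $\psi$ on $\Gamma$, and filter $\K(T)$ by $\psi(m)+\sum_{s\in J}\psi(s)$. In the associated graded differential, $x^s$ acts on $x^m$ only if $m$ and $s$ lie over a common $\Delta_i$. Passing to it does not increase ranks. For $q\ge1$ and almost every $w$, each relevant $m$ lies over exactly one $\Delta_i$. The graded differential is then the direct sum over $i$ of the differentials of $\K(T\cap\Delta_i)\otimes\bigwedge\C^{T\setminus\Delta_i}$, formed for $\Delta_i$. Integrate and take suprema.

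(4) Choose the $I_m$ to avoid $v$. Then
\[e^t\,\Prob_{\ell+t}(I_m)=e^{-\ell(v)}\rho(\ell(v)+t)\,\Prob_{\ell+t}(I_m\mid v\notin J),\]
and the last factor is nonincreasing in $t$. Apply \eqref{families} to $f_1=\nu_1-\rk_1$.
\end{proof}

\section{Syzygies of the simplex}

In this section we compute $f_q$ for a simplex. The induction requires all twists of the structure sheaf at once.

\subsection{Key lemma}
Let $\Delta$ be the standard simplex, with vertices $v_0,\dots,v_n$, and put $\ell_i=\ell(v_i)$. We allow $n=0$. Let $S=\C[x_0,\dots,x_n]$, where $x_i$ has weight $v_i/d$. Let
\[H=\bigoplus_jH_j\]
be the cohomology of the Koszul complex $S\otimes\bigwedge S_d$, graded by the degree $j$ in the factor $S$. It is a graded $S$-module, and $H_{qd}=H^q(\K_d)$.

Let $g$ be the convolution of the $n+1$ functions $e^{\ell_iu}1_{[0,\infty)}(u)$. Let $B$ be the convolution of the functions $e^{\ell_iu}1_{[0,1)}(u)$. By Riemann sums,
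\[\dim_\ell S_j=d^n(g(j/d)+o(1)),\qquad\dim_\ell\big(S/(x_0^d,\dots,x_n^d)\big)_j=d^n(B(j/d)+o(1)),\]
uniformly for bounded $j/d$. Put
\[B_u(y)=\sum_{k\in\Z}B(u+k)y^k,\qquad G_u(y)=\sum_{k\in\Z}g(u+k)y^k=\frac{B_u(y)}{\prod_i(1-e^{\ell_i}y)}.\]
Let $\phi(u)=\phi_n(u)$ be the value of the rational function $G_u$ at $y=-1$. Then $\phi(u+1)=-\phi(u)$, and $\phi$ is Lipschitz if $n\ge1$. Since the $x_i^d$ form a regular sequence, $H_j=0$ unless $0\le j<(n+1)d$.

The following facts are classical in the theory of exponential splines \cite{Mi,KS}. We include the short proof.

\begin{lem}\label{spline}
There are continuous functions $z_n=z_n(\ell_0,\dots,\ell_n)$, with $z_0=0$ and $z_{n-1}<z_n<z_{n-1}+1$, such that $\phi_n>0$ on $(z_n,z_n+1)$. For $n\ge1$, the map $t\mapsto z_n(\ell+t)$ is an increasing bijection $\R\to(0,n)$. The nonzero roots of $B_u$ are simple, and they are the numbers $-e^t$ with $z_n(\ell+t)\in u+\Z$.
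\end{lem}

\begin{proof}
Write $z'=z_{n-1}$. For $b\in[z',z'+1]$, the definition of $B$ gives
\begin{equation}\label{recursion}
(1+e^{\ell_n})\phi_n(b)=e^{\ell_nb}\Big(\int_{z'}^be^{-\ell_nu}\phi_{n-1}(u)\,du-e^{\ell_n}\int_b^{z'+1}e^{-\ell_nu}\phi_{n-1}(u)\,du\Big).
\end{equation}
The bracket increases strictly from a negative to a positive value. Let $z_n$ be its zero.

After replacing $\ell$ by $\ell+t$, the number $\phi_n(u)$ is a positive multiple of the original $B_u(-e^t)$. Also $B>0$ exactly on $(0,n+1)$. So for $0<\delta<1$ we have $\phi_n(\delta)>0$ if $t\ll0$, and $\phi_n(n-\delta)<0$ if $t\gg0$. By induction on $n$, it follows that $z_n(\ell+t)$ tends to $0$ as $t\to-\infty$ and to $n$ as $t\to\infty$.

Each point of $(u+\Z)\cap(0,n)$ is therefore a value of $z_n(\ell+t)$, and yields a root $-e^t$ of $B_u$. The number of such points equals the number of nonzero roots of $B_u$, counted with multiplicity. So each value is taken once, and the roots are simple.
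\end{proof}

Write $z=z_n$ and $h=\phi\cdot1_{[z,z+1)}$. The main result of this section is the following.

\begin{lem}\label{key}
Uniformly in $j$, one has $\dim_\ell H_j=d^nZ_d\,(h(j/d)+o(1))$.
\end{lem}

For $n=0$ this is clear, since $H=\C[x_0]/(x_0^d)$.

\subsection{Growth of submodules}
We first construct pure complexes that are exact in prescribed degrees. This is a variant of the constructions in \cite{Ze,EFW,SV}.

\begin{lem}\label{test}
Given integers $t_0<\dots<t_r$ and $k_1>\dots>k_r$, there is a complex of graded free $S$-modules
\[\T:\quad P_0\otimes S(t_0)\to\dots\to P_r\otimes S(t_r)\]
that is exact in each degree $k_a$. The $P_i$ are finite dimensional and graded by weights, and the maps preserve weights. Let $t_1'<\dots<t_r'$ be the list with $t_i$ removed. Then $P_i\neq0$ if $k_a+t'_a\ge0$ and $k_{a+n+1}+t'_a\le-n-1$ whenever the indices are in range.
\end{lem}

\begin{proof}
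Index $\gl_{r+1}$ by $0,\dots,r$ and $\gl_r$ by $1,\dots,r$. Let $\mathfrak n$ be spanned by $E_{01},\dots,E_{0r}$. For a strictly decreasing integer sequence $\alpha$, let $[\alpha]$ be the irreducible module of highest weight $(\alpha_a+a)_a$. Kostant's theorem \cite{Ko} says that $H^i(\mathfrak n,[\alpha_0,\dots,\alpha_r])$ is the $\gl_r$-module $[\alpha\setminus\alpha_i]$, on which $E_{00}$ acts by $\alpha_i$.

Write $\Sym(S_1\otimes\C^{r+1})=S\otimes Y$, where $S$ comes from the index $0$ and $Y=\Sym(S_1\otimes\C^r)$. On this module $\mathfrak n$ acts $S$-linearly, and it acts by zero modulo $S_+$. Take $\alpha_i=-t_i$, and consider the following part of the Chevalley--Eilenberg complex, graded by the eigenvalue of $E_{00}$:
\[\T'=\Hom_{\gl_r}\big([k],\ \textstyle\bigwedge^\bullet\mathfrak n^*\otimes[\alpha]\otimes S\otimes Y\big).\]
It is a complex of free $S$-modules. They have finite rank, since the center of $\gl_r$ fixes the degree in $Y$.

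The module $[\alpha]\otimes S\otimes Y$ is a direct sum of finite dimensional irreducibles. In Kostant's theorem the eigenvalue of $E_{00}$ is never an entry of the $\gl_r$-label. So $\T'$ is exact in each degree $k_a$.

By the same theorem, $H^i(\T'\otimes_S\C)$ lies in degree $-t_i$ and equals
\[P_i:=\Hom_{\gl_r}([k],[\alpha\setminus\alpha_i]\otimes Y).\]
Let $\T$ be the minimal complex homotopy equivalent to $\T'$. By Cauchy's formula, $P_i$ is the skew Schur module $\mathbf S_{\lambda/\mu}(S_1)$ with $\lambda_a=k_a+a$ and $\mu_a=a-t'_a$, up to a common shift of $\lambda$ and $\mu$. The stated inequalities say that $\mu\subset\lambda$ and that no column of $\lambda/\mu$ has more than $n+1$ boxes.
\end{proof}

The next statement is an asymptotic form of the normalized matching property of Sperner theory.

\begin{prop}\label{growth}
Assume Lemma \ref{key} in dimension $n$. Let $j\le j'$, with $j/d\to u$ and $j'/d\to u'$, where $z<u\le u'<z+1$. Let $U\subset H_j$ and $U'\subset H_{j'}$ be weight graded subspaces with $S_{j'-j}U\subset U'$. Then
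\[\frac{\dim_\ell U}{\dim_\ell H_j}\le\frac{\dim_\ell U'}{\dim_\ell H_{j'}}+o(1).\]
\end{prop}

\begin{proof}
This is clear if $n=0$ or $j=j'$, so assume otherwise. Pass to a subsequence on which $\dim_\ell U/(d^nZ_d)\to\sigma$ and $\dim_\ell U'/(d^nZ_d)\to\sigma'$. We must show that $\sigma/\phi(u)\le\sigma'/\phi(u')$.

\emph{Step 1: an inequality from $\T$.} Fix a large integer $c$ and put $j_0=\lfloor dz\rfloor$. Apply Lemma \ref{test} with $r=2c$. As the $k_a$ take the numbers $kd$ with $1-c\le k\le c$. As the $t_i$ take $j$, $j'$ and the numbers $j_0+kd$ with $|k|\le c-1$. For large $d$ we have $t_c=j$ and $t_{c+1}=j'$. With $t_c$ removed, all the sums $k_a+t_a'$ lie in $[j_0,j_0+d]$. Since $0<z<n$, we get $P_c\neq0$ for large $d$.

Along a further subsequence, the vector $(\dim_\ell P_i)_i$, scaled to have sum $1$, converges to some $(p_i)$. Write $p=p_c$ and $p'=p_{c+1}$.

Consider the double complex with $\T^i_{kd}\otimes\bigwedge S_d$ in position $(i,k)$. On the diagonal $i+k=c$, the complex $\T_{kd}$ is exact except at $(2c,-c)$. So the total cohomology in degree $c$ has mass at most $\dim_\ell(P_{2c}\otimes S_{j_0-d})\,Z_d$.

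The other spectral sequence starts from the terms $P_i\otimes H_{t_i+kd}$. For $i\ne c,c+1$ these have mass $o(d^nZ_d)\dim_\ell P_i$, because $h$ is continuous and vanishes on $z+\Z$. Up to such errors, the kernel of
\[P_c\otimes H_j\to P_{c+1}\otimes H_{j'}\]
survives to the total cohomology. This map is given by forms of degree $j'-j$, so it sends $P_c\otimes U$ into $P_{c+1}\otimes U'$. Therefore
\begin{equation}\label{ineq}
p\,\sigma\le p'\sigma'+g(z-1)\,p_{2c}.
\end{equation}

\emph{Step 2: the limit $c\to\infty$.} Put $N=\lceil z\rceil-1$. The series $G_z$ starts with a nonzero multiple of $y^{-N}$. By Lemma \ref{spline}, its nonzero roots $y_i$ are simple and negative. One of them is $-1$, and exactly $N$ satisfy $|y_i|<1$.

The Euler characteristic of $\T_{kd}$ vanishes for $1-c\le k\le c$. In the limit $d\to\infty$ this says
\begin{equation}\label{pade}
\Pi\,G_z+p\,G_u-p'G_{u'}=y^{-c}\,\Xi+O(y^{c+1}).
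\end{equation}
Here $\Pi$ is a Laurent polynomial with exponents in $[1-c,c-1]$. Its coefficients are the $\pm p_i$ with $i\neq c,c+1$, and that of $y^{1-c}$ is $\pm p_{2c}$. The term $\Xi$ is a combination of $1,y^{-1},\dots,y^{1-N}$, and is zero if $N=0$.

If $p$, $p'$ and $\Xi$ all vanished, then \eqref{pade} would give $\Pi=0$, which is impossible. So we may rescale $(p_i)$, preserving \eqref{ineq}, so that
\begin{equation}\label{normal}
p+p'+\sum_{|y_i|<1}|y_i^{-c}\,\Xi(y_i)|=1.
\end{equation}
By interpolation at these $N$ roots, $\Xi\to0$ as $c\to\infty$. Comparing coefficients of $y^{1-c-N}$ in \eqref{pade} gives $p_{2c}\to0$.

Let $W=(pG_u-p'G_{u'}-y^{-c}\Xi)/G_z$. By \eqref{pade}, $\Pi+W=O(y^{c+N+1})$, so the coefficient of $y^k$ in $W$ vanishes for $c\le k\le c+N$. The nonzero poles of $W$ are simple and lie among the $y_i$. Its order of growth at infinity is bounded independently of $c$. For large $c$, partial fractions therefore give
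\[\sum_i\frac{\theta_i\,y_i^{-k-1}}{G_z'(y_i)}=0\quad(c\le k\le c+N),\qquad\theta_i:=pG_u(y_i)-p'G_{u'}(y_i)-y_i^{-c}\,\Xi(y_i).\]
The terms with $|y_i|>1$ tend to $0$. Inverting the Vandermonde matrix of the other $N+1$ roots, we get $\theta_i\to0$ whenever $|y_i|\le1$.

The roots with $|y_i|<1$, together with \eqref{normal}, show that $p+p'$ stays away from $0$. The root $-1$ shows that $p\,\phi(u)-p'\phi(u')\to0$. Now let $c\to\infty$ in \eqref{ineq}.
\end{proof}

\subsection{Proof of Lemma \ref{key}}
Let $n\ge1$ and assume Lemma \ref{key} in dimension $n-1$. Write $S'=\C[x_0,\dots,x_{n-1}]$, and let $H',z',h',Z'_d$ be the corresponding objects. We prove a slightly more general statement, which is needed for trapezoids.

Let $e\le d$ with $e/d\to\epsilon\in(0,1]$, and put $Q=S/(x_n^e)$. Let $H(Q)$ be the cohomology of $Q\otimes\bigwedge Q_d$, and let $Z_Q=\dim_\ell\bigwedge Q_d$. Put
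\[F(b)=\int_0^\epsilon e^{\ell_nv}h'(b-v)\,dv.\]
This function is positive exactly on $(z',z'+1+\epsilon)$. So at most two of the numbers $F(b+k)$, $k\in\Z$, are nonzero, and these are consecutive.

\begin{prop}\label{maxrank}
If $j/d\to b$, then
\[\frac{\dim_\ell H(Q)_j}{d^nZ_Q}\to\max\{0,\ F(b)-F(b-1)-F(b+1)\}.\]
\end{prop}

For $e=d$ we have $H(Q)=H$ and $Z_d=(1+e^{\ell_n})Z_Q$. By \eqref{recursion}, the limit is then $(1+e^{\ell_n})h(b)$. So the proposition implies Lemma \ref{key} in dimension $n$.

\begin{proof}
First take Koszul cohomology with respect to $S'_d$. This gives a spectral sequence converging to $H(Q)$. Its first page is the Koszul complex of $H'\otimes\C[x_n]/(x_n^e)$ with respect to the monomials of $Q_d$ divisible by $x_n$. Let $\mathcal E$ be the exterior algebra on these monomials.

Let $E$ and $E'$ be the parts of $H'\otimes\C[x_n]/(x_n^e)$ of degrees $j$ and $j+d$. We measure masses in units of $d^nZ'_d$, so that the masses of $E$ and $E'$ tend to $F(b)$ and $F(b+1)$. It suffices to show that the image of
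\[D:E\otimes\mathcal E\to E'\otimes\mathcal E\]
has mass at least $(\mu^*-o(1))\dim_\ell\mathcal E$, where $\mu^*=\min\{F(b),F(b+1)\}$. Indeed, the second page is then negligible in all but one of the degrees $j+kd$, so later differentials are negligible. We may assume $\mu^*>0$, that is, $z'<b<z'+\epsilon$.

\emph{Step 1: a random reduction.} For $v\in\frac1d\Z$, let $E^v\subset E$ be the part with $x_n$-exponent $dv$. Let $E'^v\subset E'$ be the part with $x_n$-exponent $e-dv$. On $[0,\epsilon]$, their masses have the limiting densities
\[\gamma(v)=e^{\ell_nv}h'(b-v),\qquad\gamma'(v)=e^{\ell_n(\epsilon-v)}h'(b+1-\epsilon+v).\]
These are positive and Lipschitz on $[0,\omega)$ and $[0,\omega')$ respectively, and vanish beyond these intervals. Here $\omega=b-z'$ and $\omega+\omega'=\epsilon$. Say that a monomial of $Q_d$ has \emph{type} $t$ if its $x_n$-exponent is $e-dt$. It maps $E^v$ to $E'^{\,t-v}$.

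Start with $(U,U')=(E,0)$. Go through the generators $x$ of $\mathcal E$ in order of increasing type $t=1/d,\dots,(e-1)/d$. If $x$ has weight $s$, replace $(U,U')$ by
\[(U\cap x^{-1}U',\ U')\ \text{ with probability }\rho(\ell(s)),\qquad(U,\ U'+xU)\ \text{ otherwise.}\]

Let $\kappa(U,U')$ be the mass of the kernel of $U\otimes\mathcal E\to(E'/U')\otimes\mathcal E$, divided by $\dim_\ell\mathcal E$. Let $\bar\kappa$ be the same quantity with the generator $x$ omitted. If $\zeta_0+e_x\wedge\zeta_1$ is in the kernel, then $\zeta_0$ is in the kernel for $(U,U'+xU)$. If moreover $\zeta_0=0$, then $\zeta_1$ is in the kernel for $(U\cap x^{-1}U',U')$. Hence
\[\kappa(U,U')\le\big(1-\rho(\ell(s))\big)\,\bar\kappa(U,U'+xU)+\rho(\ell(s))\,\bar\kappa(U\cap x^{-1}U',U').\]
So $\kappa(E,0)$ is at most the expected mass of the final $U$. Let $\mu_t$ be the expected mass of $E/U$ after all types $\le t$ have been used. We must show that the final $\mu_t$ is at least $\mu^*-o(1)$.

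\emph{Step 2: two constraints.} After type $t$, let $\alpha_t(v)$ be the expected proportion of the mass of $E^v$ that has left $U$. Let $\alpha'_t(v)$ be the expected proportion of the mass of $E'^v$ that has entered $U'$. Set these equal to $1$ when the space is zero, in particular for $v<0$. Extend them to real $v$ by rounding down.

Multiplication by $x$ is an isomorphism $U/(U\cap x^{-1}U')\to(U'+xU)/U'$ that multiplies masses by $e^{\ell(s)}$. Since $\rho(\ell(s))=(1-\rho(\ell(s)))e^{\ell(s)}$, the expected loss of $U$ at $v$ equals the expected gain of $U'$ at $t-v$. Summing over all steps gives, uniformly in $t$,
\begin{equation}\label{moments}
\begin{gathered}
\int\alpha_t\gamma=\mu_t+o(1),\qquad\int\alpha'_t\gamma'=\mu_t+o(1),\\
\int v\,\alpha_t\gamma+\int v\,\alpha'_t\gamma'=\sum_{\tau\le t}\tau\,(\mu_\tau-\mu_{\tau-1/d})+o(1).
\end{gathered}
\end{equation}
Moreover $xU\subset U'$ for every monomial $x$ already used. Proposition \ref{growth}, applied to $H'$, therefore gives
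\begin{equation}\label{cover}
\alpha_t(v)+\alpha'_t(v')\ge1-o(1)\qquad\text{if }v+v'\le t,
\end{equation}
uniformly as long as $v$ and $v'$ stay a fixed distance below $\omega$ and $\omega'$.

\emph{Step 3: the constraints force the result.} Suppose that, for some $\eta>0$, the final $\mu_t$ is at most $\mu^*-\eta$ for infinitely many $d$. Define $V(\mu)$ and $V'(\mu)$ by $\int_0^V\gamma=\int_0^{V'}\gamma'=\mu$. Choose $\delta\in(0,1)$ such that $V+4\delta<\omega$ and $V'+4\delta<\omega'$ for all $\mu\le\mu^*-\eta$. Put
\[R_t=\sum_{\tau\le t}\tau\,(\mu_\tau-\mu_{\tau-1/d})-\int_0^{\mu_t}(V+V')\,d\mu.\]
Now evaluate $V$ and $V'$ at $\mu_t$, and set $\Theta=\alpha_t-1_{(-\infty,V]}$ and $\Theta'=\alpha'_t-1_{(-\infty,V']}$. Note that $(v-V)\Theta(v)\ge0$, and similarly for $\Theta'$. By \eqref{moments}, both $\int\Theta\gamma$ and $\int\Theta'\gamma'$ are $o(1)$, and
\[R_t=\int|v-V|\,|\Theta|\,\gamma+\int|v-V'|\,|\Theta'|\,\gamma'+o(1).\]

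We claim that, for a constant $C$ independent of $t$ and $d$,
\begin{equation}\label{lag}
t-V-V'\le CR_t+o(1).
\end{equation}
We may assume that the left side is positive. Let $y=\min\{t-V-V',\delta\}$. Integrate \eqref{cover} over the pairs $(V+s,\ V'+y-s)$ with $|s|\le2\delta$. This gives
\[\int_I\Theta+\int_{I'}\Theta'\ge y-o(1),\]
where $I$ and $I'$ are the intervals of radius $2\delta$ about $V$ and $V'+y$. The interval $I$ contains the $\delta$-neighborhood of $V$, and $\gamma$ is Lipschitz and bounded below on $I\cap[0,\omega)$. So $|1_I/\gamma-1/\gamma(V)|\le C_1|v-V|$ on $[0,\omega)$, and
\[\int_I\Theta=\int_0^\omega\Big(\frac{1_I}{\gamma}-\frac1{\gamma(V)}\Big)\Theta\gamma+o(1)\le C_1\int|v-V|\,|\Theta|\,\gamma+o(1).\]
The same holds for $I'$. Since $t-V-V'\le y/\delta$, this proves \eqref{lag}.

By \eqref{lag} and the definition of $R_t$,
\[R_{t+1/d}-R_t\le(\mu_{t+1/d}-\mu_t)\,(CR_t+o(1)).\]
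As $R_0=0$ and $\mu_t$ is increasing and bounded, Gronwall's inequality gives $R_t\le o(1)$. At the final $t$, \eqref{lag} now reads $V+V'\ge\epsilon-o(1)$. This contradicts $V+V'<\omega+\omega'-8\delta=\epsilon-8\delta$.
\end{proof}

\section{Cutting into simplices and trapezoids}

In this section we deduce the closed formulas from Lemma \ref{key} and Proposition \ref{maxrank}.

\begin{prop}\label{simplex}
Let $\Delta$ be a simplex. Then $t\mapsto\chi(\Delta,\ell+t)$ has exactly $n-1$ zeros. If $q-1$ of them are negative, then $f_q=|\chi|$ and all other $f_{q'}$ vanish. In particular $\sum(-1)^{q-1}f_q=\chi$.
\end{prop}

\begin{proof}
We may take $\Delta$ standard. If $\ell<0$ on $\Delta$, then
\[\phi(1)=\sum_{k\ge1}(-1)^{k-1}g(k)=\int_\Delta\sum_{k\ge1}(-1)^{k-1}k^ne^{k\ell}=\chi(\Delta,\ell).\]
Both ends are analytic in $\ell$, so $\phi(q)=(-1)^{q-1}\chi$ for all $\ell$. Thus $\chi(\Delta,\ell+t)=0$ exactly when $z(\ell+t)\in\{1,\dots,n-1\}$, and $\lceil z\rceil-1$ of these values of $t$ are negative. Finally, $f_q=h(q)$ by Lemmas \ref{limit} and \ref{key}.
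\end{proof}

Taking $\ell$ constant confirms that $\rho^{(n)}$ has $n-1$ zeros.

\begin{prop}\label{euler}
For every convex body, $f_q=0$ for $q>n$ and $\sum(-1)^{q-1}f_q=\chi$. For every polytope and $1\le q\le n$,
\[f_q(\Delta,\ell)\le\int_{\{s\in\Delta\,:\,\ell(s)\in\Omega_q\}}|\rho^{(n)}(\ell(s))|\,ds.\]
\end{prop}

\begin{proof}
By continuity we may assume that $\Delta$ is a polytope. Choose a regular triangulation. Subadditivity gives $f_q=0$ for $q>n$. So for $k\ge n$,
\[\sum_q(-1)^{q-1}f_q=\sum_{q=1}^k(-1)^{q-1}\nu_q+(-1)^k\rk_k.\]
Proposition \ref{formal}(3), for $k=n$ and $k=n+1$, shows that the left side is both subadditive and superadditive over the triangulation. Hence it equals $\chi$.

For the inequality, cut $\Delta$ along the hyperplanes where $\ell$ is a zero of $\rho^{(n)}$, and triangulate the pieces regularly. It remains to show that on a simplex with $\ell(\Delta)\subset\overline\Omega_q$, only $f_q$ can be nonzero. The functions $\ell$ with $\ell(\Delta)\subset\Omega_q$ form a convex set. On this set $\chi\neq0$, so $z\notin\Z$. It contains constant functions, for which $\lceil z\rceil=q$. Hence $\lceil z\rceil=q$ throughout, and continuity handles the closure.
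\end{proof}

\begin{lem}\label{trapezoid}
Let $\Delta$ be a trapezoid, and let $\ell$ be constant on each of its two parallel sides. Then $f_1f_2=0$.
\end{lem}

\begin{proof}
By affine invariance and continuity, we may assume that $\Delta$ is the part of the standard triangle where the coefficient of $v_2$ is at most $\epsilon$. Here $\epsilon\in(0,1)$ is rational and $\ell_0=\ell_1$. Take $d$ such that $e=\epsilon d$ is an integer, and put $d'=d-e$ and $S'=\C[x_0,x_1]$. Discarding $O(d)$ monomials in each degree, we replace the ring by its ideal
\[\bigoplus_{k\ge1}\ \bigoplus_{0\le i<ke}S'_{kd-i}\,x_2^i.\]

First take Koszul cohomology with respect to the short side $S'_{d'}x_2^e$. The ideal splits into chains $\bigoplus_{c\ge0}S'_{j+cd'}\,x_2^{i+ce}$, one for each $k\ge1$ and $0\le i<e$, where $j=kd-i>d'$. On $\PP^1$, the kernel $\mathcal M$ of $S'_{d'}\otimes\mathcal O\to\mathcal O(d')$ is $\mathcal O(-1)^{d'}$. So $H^1(\bigwedge^p\mathcal M(j+cd'))=0$ for all $p$ and all $c\ge0$. Hence the cohomology of a chain lies at $c=0$, and equals
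\[\bigoplus_pH^0\big(\textstyle\bigwedge^p\mathcal M(j)\big)=\displaystyle\bigoplus_p\textstyle\bigwedge^p\C^{d'}\otimes S'_{j-p}.\]
As a module over the remaining monomials, the total cohomology is therefore
\[\bigoplus_p\textstyle\bigwedge^p\C^{d'}\otimes\displaystyle\bigoplus_{k\ge1}Q_{kd-p},\qquad Q=\C[x_0,x_1,x_2]/(x_2^e).\]

Since $\ell_0=\ell_1$, the factor $\bigwedge^p\C^{d'}$ has mass $\binom{d'}pe^{p(\ell_*+\ell_0/d)}$, where $\ell_*$ is the value of $\ell$ on the short side. These masses have sum $O(Z_d/Z_Q)$. By the law of large numbers, they concentrate at $p/d=b_0+o(1)$, where $b_0=(1-\epsilon)\rho(\ell_*)$. The spectral sequence and Proposition \ref{maxrank} give
\[f_q\le C\max\{0,\ F(q-b_0)-F(q-b_0-1)-F(q-b_0+1)\}.\]
The right side cannot be positive for both $q=1$ and $q=2$.
\end{proof}

\begin{thm}\label{formula}
One has $f_q(\Delta,\ell)=|\chi(\Delta,\ell)|$, and $f_{q'}(\Delta,\ell)=0$ for $q'\ne q$, in each of the following cases.
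\begin{enumerate}
\item $\Delta$ is a simplex, and $q-1$ is the number of $t<0$ with $\chi(\Delta,\ell+t)=0$.
\item $n=2$, and $q=1$ or $q=2$ according as $\chi\ge0$ or $\chi<0$.
\item $\Delta$ is any polytope, and $\ell(\Delta)\subset\overline{\Omega}_q$.
\end{enumerate}
\end{thm}

\begin{proof}
Cases (1) and (3) follow from Propositions \ref{simplex} and \ref{euler}. In case (2) we know that $f_1-f_2=\chi$, so it suffices to prove $f_1\le\max\{\chi,0\}$.

Fix a number $\kappa$ and a compact interval $I$. Let $\mathcal F$ be the family of pairs $(\Delta,\ell)$, where $\Delta$ is a plane convex body, $\ell(\Delta)\subset I$ and $\chi=\kappa\vol\Delta$. By John's theorem, every plane convex body has an affine image between the discs of radii $1$ and $2$ about the origin. So $\mathcal F$ is compact up to affine maps. Among the pairs that maximize $f_1/\vol\Delta$, choose one that maximizes
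\[\sum_{k\ge1}\frac1{k!}\Big(\frac1{\vol\Delta}\int_\Delta\ell^k\Big)^2.\]

Through each interior point of $\Delta$ there is a line that cuts $\Delta$ into two members of $\mathcal F$. To find it, rotate a line by $\pi$ and use the intermediate value theorem. By subadditivity, both pieces maximize $f_1/\vol$. By strict convexity of the square, $\ell$ has the same normalized moments on both pieces, hence the same distribution.

If $\ell$ is not constant, this means that the line divides all level chords of $\ell$ in the same ratio. Two interior points on one chord give two lines with different ratios. So the endpoints of the chord are affine functions of the level, and $\Delta$ is a triangle or a trapezoid as in Lemma \ref{trapezoid}.

If $\ell$ is constant, every cut stays in $\mathcal F$, and three cuts produce a triangle that maximizes $f_1/\vol$.

In both cases some maximizer has $f_1f_2=0$. So the maximum is $\max\{\kappa,0\}$.
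\end{proof}

\section{Asymptotics of multiplicities}\label{sec:mult}

We now pass to individual weights and prove the main theorem. Let $\Delta$ be the polytope of $A$. Fix $0<a<1$ and $x\in\operatorname{int}\Delta(a)$, and put $y=a\vol(\Delta)\,x$.

Consider the convex body $\{\int_\Delta\vartheta(s)s\,ds:0\le\vartheta\le1\}$. Its support function is $\int_\Delta\max\{\ell,0\}$, and its slice at height $a\vol\Delta$ is $a\vol(\Delta)\,\Delta(a)$. So $y$ is an interior point of it. Hence the strictly convex function
\[\Phi(\ell)=\int_\Delta\log(1+e^\ell)-\ell(y)\]
tends to infinity with $\ell$. Its unique critical point $\ell$ satisfies $\int_\Delta\rho(\ell(s))s\,ds=y$. This is the function $\ell_{a,x}$ of the Introduction. Since the Hessian of $\Phi$ is positive definite, $(a,x)\mapsto\ell_{a,x}$ is a homeomorphism onto the space of all affine functions.

Let $w_d\in M_d$ with $w_d/d^n\to y$. The convex functions $d^{-n}(\log Z_d(\ell')-\ell'(w_d))$ of $\ell'$ converge locally uniformly to $\Phi$. So for large $d$ they have minimizers $\ell_d\to\ell$. Under $\Prob_{\ell_d}$, the sum $\Sigma J$ has mean $w_d$. We need the following local limit theorem.

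\begin{lem}\label{llt}
Uniformly for $m$ in the intersection of $M_d$ with a fixed bounded set,
\[\Prob_{\ell_d}(\Sigma J=w_d-m)\sim\pi_d:=d^{-n(n+3)/2}\det\Big(2\pi\int_\Delta\rho'(\ell(s))\,ss^{\top}ds\Big)^{-1/2}.\]
Hence $\Lambda(w_d)\sim\pi_d\,e^{-\ell_d(w_d)}Z_d(\ell_d)$ and $\Lambda(w_d-m)\sim e^{\ell(m)}\Lambda(w_d)$.
\end{lem}

\begin{proof}
The characters of $M_d$ are $e^{i\theta}$ with $\theta\in[-\pi d,\pi d]^n\times[-\pi,\pi]$. For such $\theta$ we claim that
\begin{equation}\label{cos}
\sum_{s\in T_d}(1-\cos\theta(s))\ge c\,d^n\min\{1,\|\theta\|^2\}
\end{equation}
for some $c>0$ and all large $d$. It suffices to sum over a cube inside $\Delta$. If $\|\theta\|$ exceeds a large constant, summing a geometric series shows that the average of $e^{i\theta(s)}$ has modulus at most $1/2$. For bounded $\theta\neq0$, the functions $(1-\cos\theta(s))/\|\theta\|^2$ are equicontinuous, and their integrals over the cube are bounded below. So Riemann sums give the claim.

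We have $|1-\sigma+\sigma e^{it}|\le\exp(-\sigma(1-\sigma)(1-\cos t))$ for $0\le\sigma\le1$. By \eqref{cos}, the characteristic function of $\Sigma J$ has modulus at most $\exp(-c'd^n\min\{1,\|\theta\|^2\})$. In the inversion formula
\[\Prob_{\ell_d}(\Sigma J=w)=\frac1{(2\pi)^{n+1}d^n}\int\mathbf E\,e^{i\theta(\Sigma J-w)}\,d\theta,\]
the region $\|\theta\|>1$ is therefore negligible. On the rest, substitute $\theta=d^{-n/2}\theta'$. The central limit theorem and dominated convergence give $\pi_d$. The last assertions follow from $\Prob_{\ell_d}(\Sigma J=w)=\Lambda(w)e^{\ell_d(w)}/Z_d(\ell_d)$.
\end{proof}

The next lemma says that conditioning on the weight hardly changes the probability of a decreasing family. Its proof uses Harris's inequality \cite{Ha}: increasing functions of independent variables have nonnegative covariance. The way we apply it is due to Newman \cite{Ne}.

\begin{lem}\label{conditioning}
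Fix $\delta>0$. Uniformly over decreasing families $I$ and bounded $m\in M_d$,
\[\Prob_{\ell_d+\delta}(I)-o(1)\le\Prob_{\ell_d}(I\mid\Sigma J=w_d-m)\le\Prob_{\ell_d-\delta}(I)+o(1).\]
\end{lem}

\begin{proof}
The function $t\mapsto\Prob_{\ell_d-t}(I)$ is increasing, with values in $[0,1]$. Its derivative is $-\Cov(1_I(J'),\#J')$, where $J'$ has law $\Prob_{\ell_d-t}$. Choose $t\in[\delta/2,\delta]$ at which this derivative is at most $2/\delta$.

Enlarge $J'$ to a set $J$ of law $\Prob_{\ell_d}$, by adding each missing point $s$ independently with a suitable probability $\sigma_s$. The $\sigma_s$ stay away from $0$ and $1$. Put
\[\varphi_\theta(J')=\mathbf E[e^{i\theta(\Sigma J)}\mid J']=\prod_{s\in J'}e^{i\theta(s)}\prod_{s\notin J'}(1-\sigma_s+\sigma_se^{i\theta(s)}).\]
By independence and \eqref{cos},
\[|\Cov(1_I,\varphi_\theta)|\le\mathbf E|\varphi_\theta|\le\exp(-c_\delta d^n\min\{1,\|\theta\|^2\}).\]
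Changing one point of $J'$ changes $\varphi_\theta$ by at most $C\|\theta\|$. So the functions $C\|\theta\|\#J'\pm\operatorname{Re}\varphi_\theta$ are increasing, and likewise for the imaginary part. Harris's inequality gives
\[|\Cov(1_I,\varphi_\theta)|\le4C\|\theta\|/\delta.\]
Insert these two bounds in the inversion formula and substitute $\theta=d^{-n/2}\theta'$. We obtain, uniformly in $w$,
\[\Prob(J'\in I,\ \Sigma J=w)-\Prob(J'\in I)\,\Prob(\Sigma J=w)=o(\pi_d).\]
Since $J\in I$ implies $J'\in I$, Lemma \ref{llt} gives the upper bound. For the lower bound, apply the upper bound to $-\ell_d$, the weight $\Sigma T_d-w_d$, and the decreasing family $\{J:T_d\setminus J\notin I\}$.
\end{proof}

\begin{thm}\label{main}
The functions $f_q(\Delta,\ell)\ge0$ are continuous, vanish for $q>n$, and satisfy $\sum_q(-1)^{q-1}f_q=\chi$. Let $w_d\in M_d$ be any sequence such that $|w_d|/r_d\to a\in(0,1)$ and $w_d/|w_d|\to x\in\operatorname{int}\Delta(a)$. Then for all $q\ge1$,
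\[\beta_q(w_d)=\big(f_q(\Delta,\ell_{a,x})+o(1)\big)\,d^n\Lambda(w_d).\]
\end{thm}

\begin{proof}
The first sentence is contained in Lemma \ref{limit} and Propositions \ref{formal} and \ref{euler}. The hypothesis says that $w_d/d^n\to y$. By Lemma \ref{initial}, the dimension of the cycles in $(\K_d^q)_{w_d}$, divided by $d^n\Lambda(w_d)$, equals
\[d^{-n}\sum_{|m|=q}\frac{\Lambda(w_d-m)}{\Lambda(w_d)}\,\Prob_{\ell_d}(I_m\mid\Sigma J=w_d-m).\]
By Lemmas \ref{llt} and \ref{conditioning}, this lies, up to $o(1)$, between the two numbers
\[d^{-n}\sum_{|m|=q}e^{\ell(m)}\Prob_{\ell\pm2\delta}(I_m).\]
By \eqref{families}, their limits are $e^{\mp2q\delta}(\nu_q-\rk_q)(\Delta,\ell\pm2\delta)$. Letting $\delta\to0$ and using continuity, we see that the normalized dimension of the cycles tends to $\nu_q-\rk_q$. The same argument with $I'_m$ shows that the normalized dimension of the boundaries tends to $\rk_{q-1}$. Subtract the two limits.
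\end{proof}

\section{Chambers in $\Delta(a)$}

Finally, we look at how the strands share $\Delta(a)$.

\begin{prop}\label{chambers}
Let $X=\PP^n$, $0<a<1$ and $1\le q\le n$. Then $f_q(\Delta,\ell_{a,x})>0$ for a nonempty open set of $x\in\Delta(a)$.
\end{prop}

\begin{proof}
This is clear for $n=1$, so let $n\ge2$. Choose an affine function $\eta$ with distinct nonzero values at the vertices, exactly $q$ of them positive. By scaling the positive values, we arrange that $\{\eta>0\}$ has volume $a\vol\Delta$. As $\xi\to\infty$, there are $t_\xi\to0$ such that $\rho(\xi(\eta+t_\xi))$ has mass $a\vol\Delta$.

The density $\psi$ of the distribution of $-\eta$ on $\Delta$ is a compactly supported $C^{n-2}$ spline of degree $n-1$, with knots $-\eta(v_i)$. By Rolle's theorem, the step function $\psi^{(n-1)}$ alternates strictly in sign on the $n$ intervals between the knots. Locally uniformly away from the knots,
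\[\xi^n\chi(\Delta,\xi(\eta+t))=\frac{d^n}{dt^n}\int_\Delta\rho(\xi(\eta+t))\ \longrightarrow\ \psi^{(n-1)}(t).\]
So for large $\xi$, the $n-1$ zeros of the left side lie near the $n-1$ inner knots. Exactly $q-1$ of these knots are negative, and none is zero. Proposition \ref{simplex} gives $f_q(\Delta,\xi(\eta+t_\xi))>0$, and positivity is an open condition.
\end{proof}

\begin{exap}
Let $\Delta$ be the unit square with center $o$, and let $\ell=t+\xi_1s_1+\xi_2s_2$. Then
\[\chi=\frac{(e^{\xi_1}-1)(e^{\xi_2}-1)}{\xi_1\xi_2}\cdot\frac{e^t\,(1-e^{2\ell(o)})}{\prod_v(1+e^{\ell(v)})},\]
where $v$ runs over the four vertices. By symmetry, $\ell(o)<0$ exactly when $a<1/2$. So on $\PP^1\times\PP^1$, the first strand dominates throughout the interior of $\Delta(a)$ when $a<1/2$, and the second does when $a>1/2$. On $\PP^2$, by contrast, both strands have chambers for every $a$.
\end{exap}

\begin{thm}\label{failure}
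Let $n\ge3$ and $X=\mathrm{Bl}_{\mathrm{pt}}\PP^3\times(\PP^1)^{n-3}$. For a suitable $A$, two of the $f_q(\Delta,\ell_{a,x})$ are positive on a nonempty open set of pairs $(a,x)$.
\end{thm}

\begin{proof}
Take
\[\Delta=\{s\in\R^3_{\ge0}:1\le s_1+s_2+s_3\le6\}\times[0,1]^{n-3},\qquad\eta=s_1+2s_2+4s_3+6\sum_{i>3}s_i,\]
and $\ell=\xi(t-\eta)$. Let $e_{v,1},\dots,e_{v,n}$ be the primitive edge vectors at a vertex $v$ of this smooth polytope. Brion's formula \cite{Br} says that
\[\int_\Delta f^{(n)}(t-\eta)=\sum_v\frac{f(t-\eta(v))}{\prod_i\eta(e_{v,i})}\]
for exponential functions $f$. By approximation it holds for all smooth $f$.

The three lowest vertices have $\eta=1,2,4$, and all the others have $\eta\ge6$. Write $\rho_k=\rho(\xi(t-k))$. As $\xi\to\infty$ we obtain, uniformly for $t\le5$,
\[\frac{6^{n-3}\xi^n\chi}{\rho_1}=\frac13-\frac14\cdot\frac{\rho_2}{\rho_1}+\frac1{24}\cdot\frac{\rho_4}{\rho_1}+o(1).\]
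The right side is at least $\frac1{12}-o(1)$. It tends to $\frac1{12}$ at $t=3$ and to $\frac18$ at $t=5$. So for a fixed large $\xi$, we have $\chi>0$ for all $t\le5$, and $\chi/\rho_1$ is larger at $t=5$ than at $t=3$.

Suppose that only one $f_q$ is nonzero at each $t\le5$. By continuity it is always the same one. It is $f_1$, because $f_1\ge\nu_1-\nu_2>0$ for $t\ll0$. Then $f_1=\chi$ for all $t\le5$, which contradicts Proposition \ref{formal}(4) at the lowest vertex. So two of the $f_q$ are positive at some $\ell$, and hence in a neighborhood of it.
\end{proof}

\end{document}
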